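\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\p}{\partial}

\begin{document}

\title{The spectral curve of the difference Lam\'e operator\\ via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zabrodin's theorem that describes the spectral
curve of the difference Lam\'e operator by two explicit equations.
Both equations turn out to be one Lagrange interpolation formula for the
eigenfunction, evaluated at two neighbouring lattice points. The proof
requires no evaluation of minors and produces the eigenfunction in closed
form. Interpolating a product of two eigenfunctions, we also obtain the
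hyperelliptic equation of the curve.
\end{abstract}

\section{Introduction}

For a positive integer $\ell$, the Lam\'e equation
$-\Psi''+\ell(\ell+1)\wp(x)\Psi=E\Psi$ can be solved in theta-functions,
and its Bloch solutions are labelled by the points of an algebraic curve
\cite{WW}. Krichever and Zabrodin \cite{kz} found that the same is true
for the difference operator
\begin{equation}\label{L}
L=\frac{\theta_1(2x-2\ell\eta)}{\theta_1(2x)}\,e^{\eta\p_x}
 +\frac{\theta_1(2x+2\ell\eta)}{\theta_1(2x)}\,e^{-\eta\p_x},
\end{equation}
which comes from Sklyanin's work \cite{Skl}. In a suitable gauge its
eigenfunctions are double-Bloch functions. The eigenvalue $E$ and two
parameters $\zeta,K$ encoding the Bloch multipliers run over a curve
$\Gamma$, which generically is hyperelliptic of genus $2\ell$.
The operators commuting with $L$ were constructed by Felder and
Varchenko \cite{FV}.

The main theorem of Zabrodin's paper \cite{Z} (Theorem 3.1 there, and also
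in the review \cite{Z2}) gives two explicit equations for $\Gamma$.
They involve certain polynomials $A_j(E)$, which are eigenvalues of the
Felder--Varchenko operators. The proof in \cite{Z,Z2} takes the residues
of the solution as unknowns. This leads to an $(\ell+1)\times\ell$ linear
system with two full rows. Its solvability is expressed by the vanishing of
two minors of order $\ell$. The minors are then expanded, and their
cofactors are compared with a determinant formula for $A_j(E)$. In \cite{Z}
that formula is tied to the commuting operators through the Baxter relation
and the fused transfer matrices of the $XYZ$ model.

Here we take as unknowns the \emph{values} of the eigenfunction $\Psi$ at
the points $x=j\eta$. The linear conditions then become a triangular
recurrence, the one that defines $A_j(E)$, and say that
\[
\Psi|_{x=j\eta}=A_j(E),\qquad j=-1,0,1,\ldots,\ell,
\]
up to a common factor. These are $\ell+2$ values of a function that is
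determined by $\ell$ of them. The two surplus conditions, at $j=0$ and
$j=-1$, are term by term the two equations of \cite{Z}. The matrix, its
minors and the transfer matrices drop out of the argument. In addition we
get an explicit formula for the solution and its uniqueness. Only textbook
properties of elliptic functions are taken for granted.

Several ingredients are known. The ansatz for the solution, and the
principle that it suffices to cancel poles, are from \cite{kz}.
In \cite[Lemma 3.1]{Z} the equation is evaluated at lattice points for
another purpose, the elimination of $E$. Ratios of values of $\Psi$ occur as
eigenvalues of the commuting operators in \cite[Proposition 5.3]{FV}.
Polynomials arising from finite lattice reductions of such equations are
studied in \cite{DG}. Interpolation of theta-functions is classical.
Our contribution is the observation that the equations of the curve are
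interpolation formulas, and the proof that results from it.

Section 2 introduces the polynomials $A_j(E)$ and relates them to the
commuting operators. The theorem is proved in Section 3; except for its
last sentence, it depends on Section 2 only through the definition
(\ref{rec}). Section 4 is a supplement, in which interpolation gives the
other description of $\Gamma$ found in \cite{Z}, the hyperelliptic one.
Appendix A lists the standard facts we use, and Appendix B contains an
example.

\section{The polynomials $A_j(E)$ and the commuting operators}

Fix $\ell\geq1$ and the modular parameter $\tau$. As in \cite{FV}, we work
with the variable $u=x/\eta$ and put
\[
[u]=\theta_1(2\eta u),\quad [u]_n=\prod_{i=0}^{n-1}[u-i],\quad
[n]!=[n]_n,\quad \eb{n}{k}=\frac{[n]!}{[k]!\,[n-k]!}.
\]
The function $[u]$ is odd. Its zeros are simple and form the lattice
$\Lambda$ generated by $\omega=1/(2\eta)$ and $\omega'=\tau/(2\eta)$.
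From now on $\Psi$ is regarded as a function of $u$, so that
\[
(L\Psi)(u)=\frac{[u-\ell]}{[u]}\,\Psi(u+1)+\frac{[u+\ell]}{[u]}\,\Psi(u-1).
\]
In Sections 2 and 3 the only assumption on $\eta$ is $[2\ell]!\neq0$.
It is implicit in \cite{Z}, where $[2\ell]!$ occurs as a denominator.

Define $A_j=A_j(E)$, $|j|\leq\ell$, by $A_\ell=1$, $A_{-j}=A_j$ and
\begin{equation}\label{rec}
[\ell+j]\,A_{j-1}=[j]\,E\,A_j+[\ell-j]\,A_{j+1},
\qquad j=\ell,\ell-1,\ldots,0 .
\end{equation}
The last term is absent for $j=\ell$, and the relation for $j=0$ just
repeats $A_{-1}=A_1$. Thus $A_j$ is a polynomial of degree $\ell-|j|$.
In \cite{Z} it is denoted by $A_{j\eta}(E)$ and written as
\begin{equation}\label{det}
A_{\ell-s}=\eb{\ell}{s}\eb{2\ell}{s}^{-1}
\det\left(E\delta_{i,k}+\frac{[-i]\,\delta_{i,k-1}
+[2\ell+2-i]\,\delta_{i,k+1}}{[\ell+1-i]}\right)_{1\leq i,k\leq s}
\end{equation}
for $0\leq s\leq\ell$. The two definitions agree: these tridiagonal
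determinants $d_s$ satisfy
$d_{s+1}=Ed_s+\frac{[s][2\ell+1-s]}{[\ell+1-s][\ell-s]}\,d_{s-1}$,
and consecutive prefactors have the ratio $[\ell-s]/[2\ell-s]$, which gives
(\ref{rec}) with $j=\ell-s$.

The Felder--Varchenko operators, normalized as the operators $A_{v\eta}$
of \cite{Z}, are
\begin{equation}\label{op}
\hat A_v=\frac{[\ell]!}{[2\ell]!}\sum_{k=0}^{\ell}\eb{\ell}{k}
\frac{[\ell+u]_{\ell-k}\,[\ell+v]_{\ell-k}}{[k+u+v]_{\ell-k}}\,
\frac{[\ell-u]_k\,[\ell-v]_k}{[\ell-k-u-v]_k}\,
e^{(2k-\ell+v)\p_u}.
\end{equation}
The next statement is known from \cite{FV,Z}. We check it directly, so that
no part of the theorem rests on a citation. The check is the two-variable
case of the Wronski relation of Noumi and Sano \cite[Theorem 1.2]{NS}.

\begin{prop}\label{P}
For integer $j$ with $|j|\leq\ell$ one has $\hat A_j=A_j(L)$.
\end{prop}

\begin{proof}
The reflection $u\to-u$ preserves $L$ and takes $\hat A_v$ to $\hat A_{-v}$
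(replace $k$ by $\ell-k$). So it is enough to consider
$H_n=\eb{2\ell}{n}\hat A_{\ell-n}$ for $0\leq n\leq\ell$.
In this operator the terms with $k>n$ vanish. Writing $k=p$, $n=p+q$, and
using $[\ell+u]_{\ell-p}\,[p+u]_q=[\ell+u]_q\,[\ell+u-q]_{\ell-p}$, we get
\[
H_n=\sum_{p+q=n}h_{p,q}(u)\,e^{(p-q)\p_u},\qquad
h_{p,q}(u)=\eb{\ell}{p}\eb{\ell}{q}
\frac{[\ell+u]_q\,[\ell-u]_p}{[p+u]_q\,[q-u]_p},
\]
with $p,q\geq0$. In particular $H_0=1$. Put $m=\ell+1$ and $H_{-1}=0$.
By (\ref{rec}) with $j=m-n$, we must show that
\[
[n]H_n=[m-n]\,LH_{n-1}+[2m-n]\,H_{n-2},\qquad 1\leq n\leq\ell .
\]
Take the coefficient of $e^{(p-q)\p_u}$ and divide by $h_{p,q}(u)$.
The relation becomes
\begin{align*}
[n]={}&\frac{[m-n]}{[u]}\left(
\frac{[p][m+u][u-q]}{[m-p][m-q+u]}+\frac{[q][m-u][u+p]}{[m-q][m-p-u]}\right)\\
&+\frac{[2m-n][p][q][p+u][q-u]}{[m-p][m-q][m-q+u][m-p-u]} .
\end{align*}
By continuity we may take $m,p,q$ to be generic complex numbers, with
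$n=p+q$. The right side is elliptic in $u$. Its two residues at $u=0$
cancel. At $u=q-m$ the two coefficients of $1/[m-q+u]$ are
$\pm[m-n][m][p][q]/([m-p][m-q])$, so they cancel too. At most one simple
pole is left, hence the right side is constant. At $u=q$ only the second of
the three terms survives, and it equals $[n]$.
\end{proof}

\section{Double-Bloch solutions and the equations of the spectral curve}

Let $\varphi(u)=\prod_{j=1}^{\ell}[u-j]$. The substitution
$\Psi=\varphi\psi$ turns $L\Psi=E\Psi$ into the difference Lam\'e equation
\begin{equation}\label{lame}
\psi(u+1)+\frac{[u+\ell][u-\ell-1]}{[u][u-1]}\,\psi(u-1)=E\psi(u),
\end{equation}
whose coefficients are elliptic. With $z=\zeta/(2\eta)$, the double-Bloch
ansatz of \cite{kz,Z} reads
\begin{equation}\label{ans}
\psi(u)=K^u\sum_{j=1}^{\ell}s_j\,\frac{[z+u-j]}{[z]\,[u-j]} .
\end{equation}
It is defined when $K\neq0$ and $[z]\neq0$, with any fixed branch of
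$\log K$. We say that a function $f$ has \emph{type} $z$ if
\[
f(u+\omega)=f(u),\qquad f(u+\omega')=e^{-4\pi i\eta z}f(u).
\]
Thus $K^{-u}\psi(u)$ has type $z$. Since $[z]\neq0$, an entire function of
type $z$ is zero (Appendix A, (a)).

The function $\Psi=\varphi\psi$ is entire, and
$\Psi(j)=K^js_j\prod_{i\neq j}[j-i]$ for $j=1,\ldots,\ell$. So the ansatz
is the interpolation formula
\begin{equation}\label{int}
\Psi(u)=\sum_{j=1}^{\ell}\Psi(j)\,K^{u-j}\,\frac{[z+u-j]}{[z]}
\prod_{i=1,\,i\neq j}^{\ell}\frac{[u-i]}{[j-i]},
\end{equation}
in which the values $\Psi(1),\ldots,\Psi(\ell)$ are arbitrary.

\begin{lem}\label{lem}
A function of the form (\ref{int}) satisfies $L\Psi=E\Psi$ if and only if
\begin{equation}\label{val}
\Psi(j)=A_j(E)\,\Psi(\ell),\qquad j=-1,0,\ldots,\ell .
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue equation says that the entire function
\[
R(u)=[u-\ell]\Psi(u+1)+[u+\ell]\Psi(u-1)-E[u]\Psi(u)
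\]
vanishes. The quotient $R(u)/(K^u[u]\varphi(u))$ is $K^{-u}$ times the
difference of the two sides of (\ref{lame}), so it has type $z$.
Its denominator has simple zeros at $0,1,\ldots,\ell$ modulo $\Lambda$ and
no others. If $R$ vanishes at these $\ell+1$ points, the quotient is entire
and therefore zero. Hence $R\equiv0$ if and only if $R(j)=0$ for
$j=\ell,\ldots,0$. These equalities are the recurrence (\ref{rec}) for the
numbers $\Psi(j)$, and its general solution is (\ref{val}).
\end{proof}

Since $[z-j]=\theta_1(\zeta-2j\eta)$, the following statement is
Theorem 3.1 of \cite{Z}, with a formula for the solution added.

\begin{theorem}\label{main}
Let $[2\ell]!\neq0$, $K\neq0$ and $[z]\neq0$. A non-zero solution
of (\ref{lame}) of the form (\ref{ans}) exists exactly when
\begin{align}
&\sum_{j=0}^{\ell}(-1)^jK^{-j}\,[z-j]\eb{\ell}{j}A_j(E)=0,\label{c1}\\
&\sum_{j=0}^{\ell+1}(-1)^jK^{-j}\,[z-j]\,[j-1]\eb{\ell+1}{j}A_{j-1}(E)=0,
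\label{c2}
\end{align}
where $A_j=A_{-j}$ are the polynomials (\ref{det}), of degree $\ell-|j|$.
The solution is unique up to a constant factor, and is given by
\begin{equation}\label{s}
s_j=\frac{(-1)^{\ell-j}K^{-j}A_j(E)}{[j-1]!\,[\ell-j]!}.
\end{equation}
The operators $\hat A_j$, $|j|\leq\ell$, commute, and
$\hat A_j\Psi=A_j(E)\Psi$ whenever $L\Psi=E\Psi$.
\end{theorem}

\begin{proof}
By (\ref{int}) and (\ref{val}), a non-zero solution has $\Psi(\ell)\neq0$.
Normalize it by $\Psi(\ell)=1$. The only candidate is then the function
(\ref{int}) with $\Psi(j)=A_j$ for $j=1,\ldots,\ell$. It corresponds to
(\ref{s}), because $\prod_{i\neq j}[j-i]=(-1)^{\ell-j}[j-1]!\,[\ell-j]!$.
By Lemma \ref{lem}, the candidate is a solution if and only if
\[
\Psi(0)=A_0,\qquad \Psi(-1)=A_{-1}.
\]
At $u=0$ and $u=-1$ the product in (\ref{int}) equals, respectively,
\[
(-1)^{j-1}\eb{\ell}{j}\qquad\mbox{and}\qquad
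(-1)^{j-1}\frac{[j]}{[1]}\eb{\ell+1}{j+1}.
\]
Therefore $[z]\,(A_0-\Psi(0))$ is the left side of (\ref{c1}), and, after
a shift of the summation index by one, $[1][z]\,(\Psi(-1)-A_{-1})$ is the
left side of (\ref{c2}). The last assertion follows from
Proposition \ref{P}.
\end{proof}

\paragraph{Remark}
The conditions $R(j)=0$ are equivalent to the residue conditions of
\cite{kz,Z}. The two full rows of the matrix used there come from expressing
$\Psi(0)$ and $\Psi(-1)$ through the $s_j$ at the outset. We postpone this
substitution until the recurrence has been solved, and then nothing
remains to be eliminated.

\section{The hyperelliptic form of the curve}

In this section $[n]\neq0$ for all integers $n\neq0$, and
$N=\frac12\ell(\ell+1)$. The curve $\Gamma$ is the set of solutions
$(z,K,E)$ of (\ref{c1}), (\ref{c2}) with $K[z]\neq0$, taken modulo
\begin{equation}\label{id}
(z,K)\sim(z+\omega,K)\sim(z+\omega',Ke^{4\pi i\eta}).
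\end{equation}
A point of $\Gamma$ determines the eigenfunction with $\Psi(\ell)=1$ up to
a factor $e^{2\pi iku}$, $k\in\mathbb Z$, due to the choice of $\log K$.
Hence it determines
\[
y=\Psi(\ell+1),\qquad \bar y=\Psi(-\ell-1),\qquad
\chi(u)=\Psi(u+1)/\Psi(u).
\]

We shall find the relation between $y$ and $E$ by Hermite's device of
multiplying two solutions \cite[\S23.7]{WW}. For $\epsilon=0,1$ and
$0\leq j\leq\ell$ put
\[
\lambda_j^{\epsilon}(u)=\prod_{i=0,\,i\neq j}^{\ell}
\frac{[u-i][u+i+\epsilon]}{[j-i][j+i+\epsilon]},
\]
and define
\begin{equation}\label{DT}
\begin{split}
D(E)&=\sum_{j=0}^{\ell}\lambda^0_j(\ell+1)\,A_j^2,\\
T(E)&=\frac{[\ell+1]}{[2\ell+1]}\,E\,D(E)-\frac{[1]}{[2\ell+1]}
\sum_{j=0}^{\ell-1}\lambda^1_j(\ell+1)\,A_jA_{j+1}.
\end{split}
\end{equation}
The term with $A_0^2$ shows that $\deg D=2\ell$ and $\deg T=2\ell+1$.

The genus and the involution in the next theorem were found in \cite{kz}.
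To count the branch points we use, like \cite{kz,Z2}, Sklyanin's invariant
space of even theta-functions \cite{Skl}. The self-adjointness used at the
end of the proof is pointed out in \cite{Z2}.

\begin{theorem}
The functions $E,y$ map $\Gamma$ injectively and birationally to the curve
\begin{equation}\label{hyp}
y^2-T(E)\,y+D(E)=0 .
\end{equation}
Its sheets are exchanged by $(z,K,E)\mapsto(2N-z,K^{-1},E)$. For generic
$\eta,\tau$, and in particular for all real irrational $\eta$ and purely
imaginary $\tau$, its genus is $2\ell$.
\end{theorem}

\begin{proof}
By Appendix A, (b), the non-zero functions (\ref{int}) are the products
\begin{equation}\label{prod}
\Psi(u)=CK^u\prod_{i=1}^{\ell}[u-t_i],\qquad \sum_i t_i=N-z .
\end{equation}

{\it a) The equation.}
The functions $\Psi(u)$ and $\Psi(-u)$ solve the same equation and agree at
$u=0,1$. The equation at $u=1,\ldots,\ell-1$ then gives
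$\Psi(\pm j)=A_j$ for $0\leq j\leq\ell$. By (\ref{prod}) and
Appendix A, (c), the products $X_\epsilon(u)=\Psi(u+\epsilon)\Psi(-u)$ obey
\begin{equation}\label{X}
X_0(u)=\sum_{j=0}^{\ell}A_j^2\,\lambda_j^0(u),\qquad
X_1(u)=\sum_{j=0}^{\ell-1}A_jA_{j+1}\,\lambda^1_j(u)+y\,\lambda^1_\ell(u).
\end{equation}
Put $u=\ell+1$. The first formula gives $y\bar y=D$. In the second,
$\lambda^1_\ell(\ell+1)=[2\ell+1]/[1]$, while the eigenvalue equation at
$u=\ell+1$, multiplied by $\bar y$, gives
$[1]X_1(\ell+1)=[\ell+1]ED-[2\ell+1]\bar y$. So $y+\bar y=T$, and
(\ref{hyp}) follows.

{\it b) Injectivity.}
By (\ref{X}), $E$ and $y$ determine $\chi=X_1/X_0$. If two eigenfunctions
(\ref{prod}) have the same $\chi$ up to sign, the divisor of their ratio on
$\mathbb C/\Lambda$ is invariant under $u\to u+1$. This shift has infinite
order, so the divisor is empty and the two functions have the same zeros.
Using (\ref{id}), we may then give them the same $z$ and the same $t_i$.
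After that $\chi$ determines $K$.

{\it c) Even eigenfunctions.}
Let $\Theta$ be the space of even entire functions $f$ such that
$f/[u]^\ell$ has periods $2\omega,2\omega'$. Its dimension is $2\ell+1$
(Appendix A, (d)). The shifts by $\omega,\omega'$ act on $f/[u]^\ell$ as
commuting involutions and split $\Theta$ into four subspaces. Each is
preserved by $L$: the function $Lf$ is even, has the same monodromy as $f$,
and is regular at $0$ because $[u]Lf$ is entire and odd.

An eigenfunction $f$ in one of these subspaces has the form (\ref{prod}),
since $f/\varphi$ is double-Bloch. Evenness gives $2\sum t_i\in\Lambda$.
As $2N\notin\Lambda$, neither $z$ nor $2N-z$ lies in $\Lambda$. So $f$
defines a point of $\Gamma$, with $y=\bar y$. The same holds for
$e^{\pi iu}f$, which has the opposite eigenvalue. In particular, $\Gamma$
is not empty.

{\it d) Birationality and the involution.}
If $T^2-4D=S^2$ for a polynomial $S$, one factor in $(T-S)(T+S)=4D$ has
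degree $2\ell+1$, which is impossible. So (\ref{hyp}) is irreducible.
The classes (\ref{id}) form a Zariski open part of a line bundle over
$\mathbb C/\Lambda$, on which the functions $K^n[z+n]/[z]$,
$n\in\mathbb Z$, are regular. Thus $\Gamma$ is given by two algebraic
equations on a smooth threefold, and has no isolated points. It admits an
injective regular map to an irreducible curve, so it is an irreducible
curve and the map is birational. The reflection $\Psi(u)\to\Psi(-u)$
exchanges $y$ and $\bar y$. By (\ref{prod}) it sends $(z,K)$ to
$(2N-z,K^{-1})$, and by c) the condition $[2N-z]\neq0$ holds on a dense
subset of $\Gamma$.

{\it e) The genus.}
Let $\eta$ be real and irrational, and $\tau$ purely imaginary. On the line
$u\in\frac12\omega'+\mathbb R$ the coefficients $c_\pm(u)=[u\mp\ell]/[u]$
of $L$ have the constant arguments $\pm2\pi\eta\ell$ (Appendix A, (e)).
Hence the weight $w(u)=\prod_{j=1}^{\ell}|[u-j][u+j]|^{-1}$ satisfies
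\[
w(u)\,c_+(u)=w(u+1)\,\overline{c_-(u+1)}.
\]
This says that $L$ is symmetric on $\Theta$ for the scalar product
$\int f\bar g\,w\,du$, taken over a period $2\omega$ of that line. So each
of the four subspaces has a basis of eigenfunctions.

The resulting $4\ell+2$ functions $f$, $e^{\pi iu}f$ have distinct $\chi$.
Indeed, if two basis elements have the same $\chi$ up to sign, then by b)
their ratio is an exponential, and an even exponential is constant.
So the corresponding pairs $(E,y)$ are distinct. At all of them
$y=\bar y=T(E)/2$. Thus $T^2-4D$, of degree $4\ell+2$, has $4\ell+2$
distinct roots, and the genus is $2\ell$. The discriminant of $T^2-4D$ is
meromorphic in $(\eta,\tau)$ and, as just shown, not identically zero.
This proves the generic statement.
\end{proof}

\paragraph{Remark}
By \cite[Proposition 5.3]{FV}, the eigenvalue of $\hat A_v$ on $\Psi$ is
$\Psi(v)/\Psi(\ell)$. So $y$ is the eigenvalue of $\hat A_{\ell+1}$, and
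(\ref{hyp}) is equation (4.1) of \cite{Z}. The sums (\ref{DT}) replace the
determinants of orders $2\ell$ and $2\ell+1$ that give its coefficients
there.

\section*{Appendix A. Theta-functions}

We use
$\theta_1(x)=\sum_{k\in\mathbb Z+1/2}
\exp\bigl(\pi i\tau k^2+2\pi ik(x+\frac12)\bigr)$, $\mathrm{Im}\,\tau>0$,
so that
\[
[u+\omega]=-[u],\qquad [u+\omega']=-e^{-\pi i\tau-4\pi i\eta u}\,[u].
\]
A meromorphic function is double-Bloch if the shifts by $\omega$ and
$\omega'$ multiply it by constants. The following facts are classical
(see \cite[Chapters 20, 21]{WW}). Of these, Theorem \ref{main} needs only
(a).

(a) An entire function $f=\sum f_ne^{2\pi inu/\omega}$ of type $z$
satisfies $f_n(e^{2\pi in\tau}-e^{-4\pi i\eta z})=0$. If
$z\notin\Lambda$, then $f=0$.

(b) Let $\Psi\neq0$ be entire, with $\Psi/\varphi$ double-Bloch. Choose
$\log K$ and $z$ so that $f=K^{-u}\Psi/\varphi$ has type $z$. Factorizing
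the elliptic function $f(u)[u-1]/[u-1+z]$ by its zeros and poles gives
(\ref{prod}). Conversely, let $\Psi$ be a product (\ref{prod}) with
$z\notin\Lambda$. The difference of the two sides of (\ref{int}), divided
by $K^u\varphi$, is entire of type $z$, so it vanishes.

(c) The identity
$[s-b][s+b]=\mathrm{const}\cdot[s]^2[b]^2(\wp(b)-\wp(s))$, where $\wp$ has
period lattice $\Lambda$, shows that the functions $[u-a][u+a+\epsilon]$,
$a\in\mathbb C$, lie in a two-dimensional space. Products of $\ell$ of them
therefore span a space of dimension at most $\ell+1$. It contains the
functions $\lambda_j^\epsilon$, and $\lambda_j^\epsilon(i)=\delta_{ij}$
for $0\leq i,j\leq\ell$. So every element $X$ of this space equals
$\sum_jX(j)\lambda_j^\epsilon$.

(d) Division by $[u/2]^{4\ell}$ identifies $\Theta$ with the polynomials of
degree at most $2\ell$ in $\wp(u/2)$. Hence $\dim\Theta=2\ell+1$.

(e) One has
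$[\frac12\omega'+t]=\mathrm{const}\cdot e^{-2\pi i\eta t}\theta_4(2\eta t)$,
and the Jacobi function $\theta_4$ is positive on the real line when $\tau$
is purely imaginary.

\section*{Appendix B. The case $\ell=1$}

Here $A_{\pm1}=1$, $A_0=[1]E/[2]$ and $\Psi(u)=K^{u-1}[z+u-1]/[z]$.
The conditions $\Psi(0)=A_0$ and $\Psi(-1)=1$ read
\[
E=\frac{[2][z-1]}{K[1][z]},\qquad K^2=\frac{[z-2]}{[z]}.
\]
Formulas (\ref{DT}) give
\[
D=-\frac{[1][3]}{[2]^2}E^2+\frac{[2]^2}{[1]^2},\qquad
T=-\frac{[1]}{[2]}E^3+
\left(\frac{[2]^3}{[1]^2[3]}+\frac{[1]^2[4]}{[2]^2[3]}\right)E .
\]
These agree with $D_2(E)$ and $T_3(0,E)/[2]!$ in Appendix B of \cite{Z}.

\end{document}
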